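# A short proof that viscosity subsolutions of the Monge–Ampère second boundary value problem are optimal transport potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamfeldt proved that a viscosity subsolution of
$$\max\{f-g(\nabla u)\det D^2u,\ -\lambda_1(D^2u),\ H(\nabla u)\}=0$$
is the potential of the quadratic optimal transport from $f$ to $g$, and is unique on $\operatorname{supp}f$ up to a constant. We give a short proof by mollification, the smooth change of variables formula and Fatou's lemma. It uses no existence theorem or comparison principle for the Monge–Ampère equation, no almost everywhere second derivatives, no nonsmooth area formula, and not Brenier's theorem.

## 1. The theorem

We make the following assumptions.

- $X,Y\subset\mathbb R^n$ are nonempty, bounded and open. The set $X$ is convex and $Y$ is connected.
- $f:X\to[0,\infty)$ is lower semicontinuous.
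- $g:\mathbb R^n\to[0,\infty)$ is upper semicontinuous, positive on $Y$, and zero almost everywhere outside $Y$.
- The measures $\mu=f\,dx$ and $\nu=g\,dy$ have the same finite mass.
- $H$ is continuous and $\{H\le0\}=\overline Y$.

These follow from the hypotheses of [H], where $Y$ is also convex and $g$ vanishes everywhere outside $Y$.

Let $\lambda_1(M)$ be the least eigenvalue of a symmetric matrix $M$, and put
$$F(x,p,M)=\max\{f(x)-g(p)\det M,\ -\lambda_1(M),\ H(p)\}.$$
A $C^2$ function $\varphi$ *touches $u$ at $x$* if $u-\varphi$ has a local maximum at $x$. An upper semicontinuous $u:X\to\mathbb R$ is a *subsolution* if $F_*(x,\nabla\varphi(x),D^2\varphi(x))\le0$ whenever $\varphi$ touches $u$ at $x\in X$. Here $F_*$ is the lower semicontinuous envelope of $F$.

**Theorem 1.** *Let $u$ be a subsolution.*

1. *The function $u$ is convex and $\partial u(X)\subset\operatorname{conv}\overline Y$.*
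2. *The map $\nabla u$ pushes $\mu$ forward to $\nu$. The plan $(\mathrm{id},\nabla u)_\#\mu$ is the unique minimiser of $\int|x-y|^2\,d\pi$ among all couplings $\pi$ of $\mu$ and $\nu$.*
3. *The function $u$ is an Aleksandrov solution: $\nu(\partial u(E))=\mu(E)$ for every measurable $E\subset X$.*
4. *Any other subsolution differs from $u$ by a constant on all of $X$.*

This contains the main result of [H], which is Theorem 11 ("Viscosity subsolutions solve OT problem") in the arXiv version. Sections 2 and 3 prove Theorem 1. Section 4 deduces the convergence of monotone schemes.

### Previous proofs

Hamfeldt's proof has four parts.

- Convexity is quoted from Oberman [O].
- The inclusion $\partial u(X)\subset\overline Y$ comes from Alexandrov's theorem on second derivatives and an extreme point argument.
- The central inequality $\nu(\partial u(E))\ge\mu(E)$ is first proved for uniformly convex $E$. One regularises $f$ and $g$, solves a Dirichlet problem by Bakelman's theorem, shows that its solution is a viscosity solution, and applies the Ishii–Lions comparison principle.
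- Mass balance gives equality. Optimality and uniqueness are then quoted from Brenier's theory.

Bonnet and Mirebeau [BM] build on [H] to treat a reformulation of the operator as a maximum of semilinear operators. Turnquist [T] extends the modified equation to prescribed Jacobian equations on unbounded sets.

There is also a natural shortcut, which I regard as known to experts. Once $u$ is known to be convex, Alexandrov's theorem gives $g(\nabla u)\det D^2u\ge f$ almost everywhere. One can then integrate using McCann's change of variables theory for gradients of nonsmooth convex functions [M]. This avoids the Dirichlet problem, but it puts the work into those two theorems.

### What is new

The contribution is the proof. The inequality $g(p)\det M\ge f(x)$ is not a convex condition, so mollification need not preserve it. However, mollification does preserve it *in the limit, at each point where $u$ is once differentiable*, because both coefficients can be frozen near such a point. This pointwise information is all that Fatou's lemma needs.

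As a result, one lemma about the Laplacian gives both convexity and the mass inequality. All the theorems named above disappear from the proof, including the two used in the shortcut. The densities are never regularised. I have not found this argument in the literature.

Several ingredients are borrowed, and they are proved here.

- Lemma 2 is the real form of an argument of Eyssidieux, Guedj and Zeriahi [EGZ, §1.1], which uses the Gaveau–Krylov linearisation of the determinant. See also [HL].
- The use of mass balance to turn an inequality into an equality is from [H, BD, LR].
- Steps 4 and 5 are classical convex duality [KS, B]. The role of the minimal convex extension outside $\operatorname{supp}f$ appears in [BD, BM].

### Background facts

Besides calculus and measure theory, we use two groups of textbook facts. Write $w_\varepsilon=\rho_\varepsilon*w$, where $\rho_\varepsilon$ is a standard radial mollifier. If $w$ is defined on an open set $U$, then $w_\varepsilon$ is defined on $U_\varepsilon=\{x:\overline B_\varepsilon(x)\subset U\}$. This set is convex if $U$ is.

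**(S)** [Hö, §3.2]. An upper semicontinuous $w:U\to\mathbb R$ is *subharmonic* if $w\le h$ on $\partial B$ implies $w\le h$ on $B$, for every closed ball $B\subset U$ and every $h\in C(B)$ harmonic inside $B$. Such a function satisfies the mean value inequality. Consequently it is locally integrable, $\Delta w\ge0$ in distributions, and $w_\varepsilon\to w$ pointwise.

**(C)** [R, §§10, 23–25]. A finite convex function $w$ on an open convex set is locally Lipschitz, has a subgradient at every point, and is differentiable almost everywhere. If it is differentiable at $x$, then $x_k\to x$ and $p_k\in\partial w(x_k)$ imply $p_k\to\nabla w(x)$.

## 2. A mollification lemma

**Lemma 2.** *Let $U$ be open, $u:U\to\mathbb R$ upper semicontinuous, and $c\ge0$ a constant. Suppose that $D^2\varphi(x)\ge0$ and $\det D^2\varphi(x)\ge c$ whenever $\varphi$ touches $u$ at $x\in U$. Then $u$ is subharmonic, and*
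$$D^2u_\varepsilon\ge0,\qquad\det D^2u_\varepsilon\ge c\qquad\text{on }U_\varepsilon .$$

*Proof.* Fix a positive definite matrix $A$. Put $L=\operatorname{tr}(AD^2\,\cdot\,)$ and $\kappa=n(c\det A)^{1/n}$, and choose a quadratic polynomial $q$ with $Lq=\kappa$. If $\varphi$ touches $u$ at $x$, then $L\varphi(x)\ge\kappa$, by the arithmetic–geometric mean inequality for the eigenvalues of $A^{1/2}D^2\varphi(x)A^{1/2}$.

In the coordinates $z=A^{-1/2}x$, the operator $L$ is the Laplacian. We claim that $u-q$ is subharmonic in these coordinates. Take $B$ and $h$ as in (S), with $u-q\le h$ on $\partial B$. For $\delta>0$, the function $\varphi=q+h-\delta|z|^2$ has $L\varphi<\kappa$, so it cannot touch $u$ inside $B$. Hence $u-\varphi$ attains its maximum over $B$ on $\partial B$. Letting $\delta\to0$ gives $u-q\le h$ on $B$, as claimed. Taking $A=I$ and replacing $c$ and $q$ by $0$ shows that $u$ itself is subharmonic.

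By (S), $Lu\ge\kappa$ in distributions, so $Lu_\varepsilon\ge\kappa$. Thus, for $x\in U_\varepsilon$, the matrix $M=D^2u_\varepsilon(x)$ satisfies
$$\operatorname{tr}(AM)\ge n(c\det A)^{1/n}\ge0\qquad\text{for all }A>0 .$$
Letting $A\to ee^{T}$ for an arbitrary vector $e$ gives $M\ge0$. For $A=(M+\delta I)^{-1}$ the left side is at most $n$, so $\det(M+\delta I)\ge c$. Let $\delta\to0$. ∎

## 3. Proof of Theorem 1

We first unpack the definition. If $\varphi$ touches $u$ at $x$, then $p=\nabla\varphi(x)$ and $M=D^2\varphi(x)$ satisfy
$$M\ge0,\qquad p\in\overline Y,\qquad f(x)\le g(p)\det M. \tag{1}$$
Indeed, some sequence $(x_k,p_k,M_k)\to(x,p,M)$ has $\limsup F(x_k,p_k,M_k)\le0$. The first two claims follow by continuity. The third follows from
$$f(x)\le\liminf f(x_k)\le\limsup g(p_k)\,|\det M_k|\le g(p)\det M .$$

### Step 1. Convexity and the range of the subgradient

Apply Lemma 2 on $X$ with $c=0$. The functions $u_\varepsilon$ are convex, and they converge pointwise to $u$ by (S). So $u$ is convex.

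Call $z\in X$ a *contact point* if some $\varphi$ touches $u$ at $z$. In that case, for any $p\in\partial u(z)$, the function $x\mapsto\varphi(x)-p\cdot x$ has a local minimum at $z$. Hence
$$\partial u(z)=\{\nabla\varphi(z)\}\subset\overline Y. \tag{2}$$
Contact points are dense: on any closed ball in $X$ with centre $x_0$, the function $u-k|x-x_0|^2$ has an interior maximum when $k$ is large.

Now let $x\in X$ and $p\in\partial u(x)$. Monotonicity of $\partial u$ and (2) give
$$p\cdot(z-x)\le\max_{y\in\overline Y}\,y\cdot(z-x)$$
for every contact point $z$. The directions of the vectors $z-x$ are dense in the sphere, so $p\in\operatorname{conv}\overline Y$. This proves assertion 1. In particular $u$ is Lipschitz and bounded.

### Step 2. Change of variables and Fatou's lemma

Let $T=\nabla u$, defined on the set $D$ of differentiability points, which has full measure in $X$. From now on $\varepsilon\to0$ along a fixed sequence. Put
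$$J(x)=\liminf_{\varepsilon\to0}\det D^2u_\varepsilon(x)\in[0,\infty].$$
Since $\nabla u_\varepsilon=\rho_\varepsilon*\nabla u$, fact (C) gives $\nabla u_\varepsilon\to T$ pointwise on $D$.

The smooth map $\nabla u_\varepsilon$ is injective on the open set $\{\det D^2u_\varepsilon>0\}$. Indeed, a smooth convex function with equal gradients at two points is affine on the segment between them, so its Hessian is singular there. For open $V\subset\mathbb R^n$, the change of variables formula therefore gives
$$\int_{X_\varepsilon}\mathbf 1_V(\nabla u_\varepsilon)\det D^2u_\varepsilon\,dx\le|V| .$$
If $T(x)\in V$, then $\nabla u_\varepsilon(x)\in V$ for small $\varepsilon$. Fatou's lemma yields $\int_{T^{-1}(V)}J\,dx\le|V|$. In particular $J<\infty$ almost everywhere, because $T$ is bounded.

By outer regularity of Lebesgue measure, the same inequality holds for all Borel sets $V$. Hence
$$\int_D\psi(T)\,J\,dx\le\int_{\mathbb R^n}\psi\,dy\qquad\text{for every Borel }\psi\ge0. \tag{3}$$

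### Step 3. Freezing the coefficients

We claim that
$$f(x)\le g(T(x))\,J(x)\qquad\text{whenever }x\in D\text{ and }J(x)<\infty. \tag{4}$$
We may assume $f(x)>0$. Take $0<a<f(x)$ and $b>g(T(x))$. By (C) and the semicontinuity of $f$ and $g$, there is an open ball $U\subset X$ about $x$ such that $f>a$ on $U$ and $g<b$ on $\partial u(U)$.

By (1) and (2), Lemma 2 applies on $U$ with $c=a/b$. Thus $a\le bJ(x)$. Letting $a\uparrow f(x)$ and $b\downarrow g(T(x))$ proves (4).

For a Borel set $B$, combine (4) with (3) for $\psi=g\mathbf 1_B$:
$$\mu(T^{-1}(B))\le\int_D\mathbf 1_B(T)\,g(T)\,J\,dx\le\nu(B).$$
The same holds for the complement of $B$, and the total masses agree. Therefore $T_\#\mu=\nu$.

### Step 4. Optimality

The function $u^*(y)=\sup_{x\in X}(x\cdot y-u(x))$ is finite and convex on $\mathbb R^n$. The gap
$$\Gamma(x,y)=u(x)+u^*(y)-x\cdot y$$
is nonnegative, and it vanishes exactly when $y\in\partial u(x)$. Every coupling $\pi$ of $\mu$ and $\nu$ satisfies
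$$\int\tfrac12|x-y|^2\,d\pi=\int\big(\tfrac12|x|^2-u\big)\,d\mu+\int\big(\tfrac12|y|^2-u^*\big)\,d\nu+\int\Gamma\,d\pi .$$
Only the last term depends on $\pi$. Since $\mu(X\setminus D)=0$, that term vanishes exactly when $\pi=\pi_0:=(\mathrm{id},T)_\#\mu$. By Step 3, $\pi_0$ is a coupling. This proves assertion 2.

### Step 5. The Aleksandrov identity and uniqueness

Let $S=\nabla u^*$, defined almost everywhere. For $x\in X$, the convex function $\Gamma(x,\cdot)$ has minimum value $0$, because $\partial u(x)\neq\emptyset$. So wherever $S(y)$ is defined,
$$y\in\partial u(x)\iff\nabla_y\Gamma(x,y)=0\iff x=S(y).$$
It follows that $\pi_0=(S,\mathrm{id})_\#\nu$. For Borel $E\subset X$ we get
$$\nu(\partial u(E))=\nu(S^{-1}(E))=\mu(E).$$
A Lebesgue measurable $E$ lies between two Borel sets of equal measure, so assertion 3 follows, with $\nu$ completed.

Let $v$ be another subsolution. By Step 4 it gives the same plan $\pi_0$. Hence $\nabla u^*=\nabla v^*$ holds $\nu$-almost everywhere, and so Lebesgue almost everywhere in $Y$. Since $Y$ is connected, the locally Lipschitz function $u^*-v^*$ is constant on $\overline Y$.

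Finally,
$$u(x)=\max_{y\in\overline Y}\,\big(x\cdot y-u^*(y)\big).$$
This holds at contact points by (2), and hence on all of $X$ by continuity. The same formula holds for $v$, so $u-v$ is constant on $X$. This proves assertion 4. ∎

**Remark.** In [H] the competing maps are those $R:X\to Y$ with $\mu(E)=\nu(R(E))$ for all measurable $E$. Any such measurable map satisfies $\mu(R^{-1}(B))\le\nu(B)$ for all Borel $B$, so $R_\#\mu=\nu$. Also, $T$ belongs to this class by assertion 3, once we set it equal to a fixed point of $Y$ on the $\mu$-null set $X\setminus T^{-1}(Y)$. So $T$ is optimal in that formulation too.

## 4. Convergence of monotone schemes

We now deduce the convergence result of [H]. The barrier strategy is Hamfeldt's. Uniqueness on all of $X$ replaces her appeal to the stability theorem for optimal transport.

Let $\mathcal G^h\subset\overline X$ be finite, with every point of $X$ within distance $h$ of a node. Let $V_x$ be the Voronoi cell of the node $x$ in $X$. Consider a scheme
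$$F^h[w](x)=F^h\big(x,\,w(x),\,w(x)-w(\cdot)\big),\qquad x\in\mathcal G^h,$$
with $F^h[w](x)=w(x)$ at boundary nodes. Assume the following.

**(a) Monotonicity.** $F^h$ is nondecreasing in its last two arguments.

**(b) Uniform consistency.** For smooth $\varphi$ and $x\in X$,
$$\liminf_{h\to0,\ \mathcal G^h\ni y\to x,\ \xi\to0}F^h[\varphi+\xi](y)\ge F(x,\nabla\varphi(x),D^2\varphi(x)).$$
Moreover, $F^h[\varphi]\ge F(\cdot,\nabla\varphi,D^2\varphi)-o(1)$ uniformly on interior nodes.

**(c) Strict underestimation.** Let $w$ be convex and piecewise linear with nodes in $\mathcal G^h$, and let it have a subgradient in $\overline Y$ at each node. Then at interior nodes
$$F^h[w](x)<\max\Big\{\frac{\mu(V_x)-\nu(\partial w(V_x))}{|V_x|},\,0\Big\}.$$

We use the subsolution half of the Barles–Souganidis argument [BS], which needs no comparison principle. It says that under (a) and (b), if $w^h$ are uniformly bounded and $F^h[w^h]\le0$, then $\overline w(x)=\limsup_{h\to0,\,\mathcal G^h\ni y\to x}w^h(y)$ is a subsolution in $X$.

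**Corollary 3.** *Under (a)–(c), there is exactly one subsolution $u$ with $\sup_Xu=0$. If $F^h[u^h]=0$, then the nearest-neighbour extensions of $u^h$ converge to $u$ locally uniformly in $X$.*

*Proof.* If $F^h[w]<F^h[w']$ at all nodes, then $w\le w'$. Otherwise (a) is contradicted at a maximum point of $w-w'$.

*Upper barrier.* Choose $r$ with $\overline X\subset B_r(0)$. For $\delta>0$, the function $\varphi=\delta(r^2-|x|^2)$ is positive on $\overline X$ and has $F\ge2\delta$. By (b), $F^h[\varphi]>0$ for small $h$. Hence $u^h\le\delta r^2$ for small $h$.

*Lower barrier.* We use the standard semi-discrete construction [AHA]. Let $Z$ be the set of nodes with $m_z:=\mu(V_z)>0$. For $a\in\mathbb R^Z$ put $\psi_a(y)=\max_{z\in Z}(z\cdot y-a_z)$. The continuous function
$$a\mapsto\sum_{z\in Z} m_za_z+\int\psi_a\,d\nu$$
is invariant under adding a constant to $a$, and it is coercive on $\{\min a=0\}$. So it has a minimiser $a$. Ties in the maximum defining $\psi_a$ occur on a null set. Differentiating at the minimiser therefore gives $\nu(L_z)=m_z$, where $L_z=\{y\in\overline Y:\psi_a(y)=z\cdot y-a_z\}$.

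Put
$$v^h(x)=\max_{y\in\overline Y}\big(x\cdot y-\psi_a(y)\big)+C_h,$$
with $C_h$ chosen so that $\max_{\overline X}v^h=-h$. This function has a subgradient in $\overline Y$ at every point, and $L_z\subset\partial v^h(z)$. The convex envelope of its nodal values lies above $v^h$ and agrees with it at the nodes, so it retains these subgradients there. By (c) and the boundary condition, $F^h[v^h]<0$ at every node. Hence $v^h\le u^h$.

*Passage to the limit.* The $v^h$ are uniformly Lipschitz and bounded as $h\to0$. Every sequence $h\to0$ therefore has a subsequence along which $v^h\to v$ uniformly on $\overline X$, with $\sup_Xv=0$. By [BS], $v$ is a subsolution. By Theorem 1 it is the only one with supremum $0$, and we call it $u$.

Along this subsequence, the lower and upper limits of $u^h$ satisfy
$$u\le\underline u\le\overline u\le0 .$$
The function $\overline u$ is also a subsolution, so $\overline u-u$ is constant. The constant is $0$ because $\sup_X u=0$. Thus $\underline u=\overline u=u$, which gives locally uniform convergence. The limit does not depend on the subsequence, so the whole family converges. ∎

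**Remark on the hypotheses.** The statement of [H, Theorem 29] lists only consistency, monotonicity and stability. Its proof also uses uniform consistency, including for nonconvex test functions, and strict underestimation. That is why we assume (a)–(c).

Some such addition is needed. Given a scheme satisfying (a)–(c), replace it at interior nodes by
$$\max\{F^h[w](x),\ w(x)-v^h(x)+c_h\},$$
where $c_h$ alternates between $0$ and $1$ along a sequence $h\to0$. The new scheme satisfies (a) and (b). It is stable, since its solutions lie between $v^h-2$ and $0$. It is solved by the function equal to $v^h-c_h$ at interior nodes and to $0$ at boundary nodes, and these solutions do not converge.
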